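\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sm}{\setminus}
\newcommand{\Gk}{\mathcal G_k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\scshape Large highly connected subgraphs:\\ a short proof of the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Carmesin from 2020 says that average degree $\frac{10}{3}k$ forces a
$(k+1)$-connected subgraph with more than $2k$ vertices. We prove it by one short induction, in
which non-adjacent pairs of vertices are weighted by inner products. As a consequence, we confirm
Carmesin's conjecture on the lower order terms.
\end{abstract}

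\section{Introduction}

How dense can a graph be if each of its large subgraphs can be disconnected by deleting few
vertices? The study of this question goes back to Mader \cite{Mader72}, who showed in 1972 that
average degree $4k$ forces a $(k+1)$-connected subgraph with more than $2k$
vertices.\footnote{Graphs are finite and simple, and $k$ is always a positive integer.}
If the size of the subgraph is not prescribed, Mader conjectured that $3k$ suffices for large
graphs \cite{Mader79}. Bounds approaching this value were found by Yuster \cite{Yuster}, by
Bernshteyn and Kostochka \cite{BK} and by Krone \cite{Krone}, who reached $3.109k$. For subgraphs
with more than $2k$ vertices, the optimal constant $\frac{10}{3}$ was found by Carmesin
\cite{Carmesin}.

\vspace{.3cm}

The purpose of this note is a short proof of Carmesin's theorem, in the following slightly
stronger form, which also appears in \cite{Krone}.

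\begin{thm}\label{main}
If a graph has average degree at least $\frac{10}{3}k-1$, then it contains a $(k+1)$-connected
subgraph on more than $2k$ vertices.
\end{thm}

The proof is contained in Sections~\ref{sec:weights} and~\ref{sec:proof}. Its only tools are the
Cauchy--Schwarz inequality and the intermediate value theorem. In Section~\ref{sec:sharp} we
recall why the constant is sharp, and we deduce \cite[Conjecture~7.4]{Carmesin}.

\vspace{.3cm}

We know of two earlier arguments. Both follow Mader in cutting the graph at a separator, and both
have to control the edges missing from that separator. The difficult separations are those with a
very small side. Carmesin records all the cuts in a separator-tree and removes its tiny pieces in
carefully chosen groups. (Ma, Xie and Zheng \cite{MXZ} have adapted this method to hypergraphs.)
Krone \cite{Krone}, who reports that this argument is not fully complete, gives a much shorter
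inductive proof, and this is the closest earlier work. He assigns a real `rating' to a graph, and
proves an edge bound that depends on the rating and improves in the presence of disjoint
independent sets. That bound can fail for graphs with between $2k$ and $\frac73k$ vertices. So he
also needs a second kind of rating, a decomposition lemma, and a separate analysis of two unrated
sides glued together.

We keep three ingredients of these papers. From Carmesin we take the focus on missing edges, and
the threshold $\frac43k$ with its base case. From Krone we take the count of ordered pairs in
place of edges, and also the idea of an induction hypothesis that rewards missing edges and into
which the current separator is fed.

What is new is the form of the reward. We label the vertices by short vectors and count each
non-adjacent pair with a weight proportional to the inner product of its labels. Unlike a vertex,
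a vector can be split between the two sides of a separation, and the separator can then be stored
in a new coordinate. The resulting statement holds from $\frac43k$ vertices onwards. It involves no
tree and no rating, there are no exceptional graphs, and a small side is simply deleted.

\section{Weighted anti-edges}\label{sec:weights}

In this section we formulate the statement that will be proved by induction.

Let $\Gk$ be the class of graphs with no $(k+1)$-connected subgraph on more than $2k$ vertices.
It is closed under taking subgraphs. Let $G$ be a graph with vertex set $V$, and let $n=|V|$. An
\emph{anti-edge} is an \emph{ordered} pair of distinct non-adjacent vertices. If $X\subseteq V$
spans $e(X)$ edges, we write
\[
 q(X)=|X|+2e(X).
\]
Thus $X$ spans exactly $|X|^2-q(X)$ anti-edges.

A \emph{labelling} $z$ of $G$ assigns to each vertex $v$ a vector $z_v\in\mathbb R^d$ with
non-negative coordinates; the dimension $d$ is arbitrary. We write $z(X)=\sum_{v\in X}z_v$. The
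labelling is \emph{admissible} if, in the Euclidean norm,
\[
 \|z_v\|\le 1\ \text{ for all } v\in V \qquad\text{and}\qquad \|z(V)\|\le k .
\]
As coordinates are non-negative, $\|z(X)\|\le\|z(V)\|$ for all $X\subseteq V$. So restrictions of
admissible labellings are admissible. Put
\[
 \bar q(z)=\sum_{\text{anti-edges }(u,v)}\ip{z_u}{z_v}
 \qquad\text{and}\qquad
 W(G,z)=q(V)+\tfrac23\,\bar q(z).
\]
In other words, $W(G,z)$ is the total \emph{weight} of the $n^2$ ordered pairs of vertices, where
an anti-edge $(u,v)$ has weight $\frac23\ip{z_u}{z_v}$ and every other pair has weight~$1$. If $z$
is admissible, then no pair has weight more than $1$.

\begin{eg}\label{indicator}
The indicator function of a set $S$ of $k$ vertices is an admissible labelling $z$ with $d=1$. It
has $\bar q(z)=k^2-q(S)$.
\end{eg}

\begin{thm}\label{weighted}
If $G\in\Gk$ has $n\ge\frac43k$ vertices, then every admissible labelling $z$ of $G$ satisfies
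\[
 W(G,z)\le \tfrac{10}{3}k(n-k)+\tfrac23k^2 .
\]
\end{thm}

\begin{proof}[Proof that Theorem~\ref{weighted} implies Theorem~\ref{main}]
If $G$ has average degree at least $\frac{10}{3}k-1$, then $q(V)\ge\frac{10}{3}kn$, and in
particular $n\ge\frac{10}{3}k$. The labelling $z=0$ violates the bound of
Theorem~\ref{weighted}, so $G\notin\Gk$.
\end{proof}

\section{Cutting at a separator}\label{sec:proof}

In this section we prove Theorem~\ref{weighted}.

Suppose that $G\in\Gk$ has $n>2k$ vertices. Then $n\ge k+2$ and $G$ is not $(k+1)$-connected, so
some two vertices are separated by at most $k$ others. We may enlarge the separator to exactly $k$
vertices, still avoiding those two. Hence there are sets $A,B\subsetneq V$ with $A\cup B=V$ and
$|A|\le|B|$ such that $S=A\cap B$ has size $k$ and no edge runs between $A\sm S$ and $B\sm S$. We
call $(A,B)$ a \emph{$k$-separation}. It satisfies $|B|\ge\frac{n+k}{2}>\frac43k$ and
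\begin{equation}\label{additive}
 n-k=(|A|-k)+(|B|-k),\qquad q(V)=q(A)+q(B)-q(S).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{weighted}]
We use induction on $n$. If $\frac43k\le n\le 2k$, then
\[
 W(G,z)\le n^2\le n^2+(2k-n)\left(n-\tfrac43k\right)=\tfrac{10}{3}k(n-k)+\tfrac23k^2 .
\]
So let $n>2k$, and take a $k$-separation $(A,B)$ with separator $S$.

\vspace{.3cm}

\noindent\textbf{Case 1: $|A|<\frac43k$.}
Let $U=A\sm S$ and $t=|U|<\frac k3$. By the induction hypothesis for $G[B]$ with the restriction
of $z$, it suffices to show that the pairs meeting $U$ have total weight at most
$\frac{10}{3}kt$.

Of these pairs, $2kt+t^2$ lie within $A$, and each has weight at most $1$. The others are
anti-edges between $U$ and $B\sm S$, of total weight $\frac43\ip{z(U)}{z(B\sm S)}$. We have
\[
 \ip{z(U)}{z(B\sm S)}\le\ip{z(U)}{z(V)-z(U)}\le k\|z(U)\|-\|z(U)\|^2\le kt-t^2,
\]
where the last step uses $\|z(U)\|\le t\le\frac k2$. So the total weight is at most
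$2kt+t^2+\frac43(kt-t^2)\le\frac{10}{3}kt$, as required.

\vspace{.3cm}

\noindent\textbf{Case 2: $|A|\ge\frac43k$.}
First we split $z$ between the two sides. For $p\in[0,1]$, write $z=x+y$, where $x$ vanishes
outside $A$, $y$ vanishes outside $B$, and
\[
 x_v=p\,z_v,\qquad y_v=(1-p)\,z_v\qquad\text{for } v\in S .
\]
The continuous function $p\mapsto\|x(V)\|-pk$ is non-negative at $0$ and non-positive at $1$. So
we can fix $p$ with $\|x(V)\|=pk$. Let
\[
 \theta=\frac{2\ip{x(V)}{y(V)}}{k^2}\ge 0 .
\]
Expanding $\|x(V)+y(V)\|^2\le k^2$ gives $\|y(V)\|^2\le(1-p^2-\theta)k^2$. Thus there is
$r\in[0,1]$ with
\[
 p^2+r^2+\theta=1\qquad\text{and}\qquad \|y(V)\|\le rk .
\]
By Cauchy--Schwarz, $\theta\le 2pr\le p^2+r^2$. Hence $(p+r)^2\ge1$ and $\theta\le\frac12$. In
particular, all $v\in S$ satisfy $\|x_v\|\le p$ and $\|y_v\|\le 1-p\le r$.

Next we store $S$ in a new coordinate. Define labellings $x'$ of $G[A]$ and $y'$ of $G[B]$ by
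\[
 x'_v=\Bigl(x_v,\ \sqrt{1-p^2}\cdot\mathbf 1_S(v)\Bigr),\qquad
 y'_v=\Bigl(y_v,\ \sqrt{1-r^2}\cdot\mathbf 1_S(v)\Bigr).
\]
Then $\|x'_v\|\le1$ for all $v\in A$, and $\|x'(A)\|^2=\|x(V)\|^2+(1-p^2)k^2\le k^2$. So $x'$ is
admissible. The same holds for $y'$, with $r$ in place of $p$.

When we expand $\bar q(x+y)$, the mixed terms add up to at most
$2\sum_{u,v\in V}\ip{x_u}{y_v}=\theta k^2$, because all inner products are non-negative. The two
new coordinates together contribute $2-p^2-r^2=1+\theta$ for each of the $k^2-q(S)$ anti-edges
in $S$. Therefore
\begin{align*}
 \bar q(z)&\le\bar q(x)+\bar q(y)+\theta k^2\\
 &=\bar q(x')+\bar q(y')-(1+\theta)\bigl(k^2-q(S)\bigr)+\theta k^2\\
 &\le\bar q(x')+\bar q(y')-k^2+\tfrac32\,q(S).
\end{align*}
Multiply by $\frac23$ and add $q(V)=q(A)+q(B)-q(S)$. The terms $q(S)$ cancel, leaving
\[
 W(G,z)\le W(G[A],x')+W(G[B],y')-\tfrac23k^2 .
\]
By the induction hypothesis and \eqref{additive}, this is at most
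$\frac{10}{3}k(n-k)+\frac23k^2$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Sharpness and lower order terms}\label{sec:sharp}

In this section we recall Carmesin's extremal graphs, and we show that their number of edges is
exactly optimal. Define the \emph{excess} of a vertex set $X$ by
\[
 D(X)=q(X)-\tfrac{10}{3}k(|X|-k),
\]
and write $D(G)=D(V)$. By \eqref{additive}, every $k$-separation satisfies
\begin{equation}\label{excess}
 D(G)=D(A)+D(B)-q(S).
\end{equation}
With $\ell=(n-k)/k$, the definition of $D$ gives
\begin{equation}\label{translate}
 2e(G)=\Bigl(\frac{10}{3}k-1-\frac1{3k}\Bigr)(n-k)+D(G)-\Bigl(k-\frac\ell3\Bigr).
\end{equation}

\begin{eg}[{Carmesin \cite[Section~7]{Carmesin}}]\label{extremal}
Let $k=2^j$. For $0\le i\le j$ we construct a graph $G_i$ with $(2^i+1)k$ vertices and excess
$\frac23k^2/2^i$. As in \cite{Krone}, we keep track of a set $X_i$ that induces a disjoint union
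of $2^i$ cliques of size $2k/2^i$.

Start with $G_0=K_{2k}$ and $X_0=V(G_0)$. Given $G_i$, let $S_i$ consist of half of each clique of
$X_i$. Then $|S_i|=k$ and $q(S_i)=k^2/2^i$. For $i<j$, form $G_{i+1}$ by identifying two copies of
$G_i$ along $S_i$, and let $X_{i+1}$ consist of the two copies of $X_i\sm S_i$. By \eqref{excess},
this halves the excess.

Finally, identify $m$ copies of $G_j$ along $S_j$. The resulting graph has $\ell=mk$ and excess
$\frac23km-(m-1)k=k-\frac\ell3$. It lies in $\Gk$, since after any identification along $k$
vertices each $(k+1)$-connected subgraph is contained in one of the copies. By \eqref{translate},
its average degree tends to $\frac{10}{3}k-1-\frac1{3k}$ as $m\to\infty$. So the constant
$\frac{10}{3}$ in Theorem~\ref{main} cannot be lowered.
\end{eg}

The next statement is \cite[Conjecture~7.4]{Carmesin}; we are not aware of an earlier proof. The
final graphs of Example~\ref{extremal} attain its bound.

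\begin{thm}\label{exact}
Every $G\in\Gk$ with $n\ge k^2+k$ vertices has at most
$\left(\frac53k-\frac12-\frac1{6k}\right)(n-k)$ edges.
\end{thm}

By \eqref{translate}, this is the second part of the following lemma.

\begin{lem}
Let $G\in\Gk$ have $(\ell+1)k$ vertices, where $\ell$ is a real number.
\begin{enumerate}
 \item[\textup{(i)}] If $\ell\ge\frac13$, then $D(G)\le\frac{2k^2}{3\ell}$.
 \item[\textup{(ii)}] If $\ell\ge k$, then $D(G)\le k-\frac\ell3$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove each part by induction on the number of vertices. Whenever $\ell>1$, take a
$k$-separation $(A,B)$ with separator $S$, and write $|A|=(a+1)k$ and $|B|=(b+1)k$. So $a\le b$
and $a+b=\ell$. If $a<\frac13$, then
\begin{equation}\label{small}
 D(A)-q(S)\le\left(2a+a^2-\tfrac{10}{3}a\right)k^2\le-ak^2 .
\end{equation}
If $a\ge\frac13$, then Theorem~\ref{weighted}, applied to each side with the labelling of
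Example~\ref{indicator}, gives
\begin{equation}\label{large}
 D(A)\le\tfrac23q(S)\qquad\text{and}\qquad D(B)\le\tfrac23q(S).
\end{equation}

(i) For $\ell\le1$, apply Theorem~\ref{weighted} with $z=0$. Now let $\ell>1$. If $a\ge\frac13$,
then \eqref{excess}, \eqref{large} and induction give
\[
 D(G)\le D(B)-\tfrac13q(S)\le\tfrac12D(B)\le\frac{k^2}{3b}\le\frac{2k^2}{3\ell}.
\]
If $a<\frac13$, then $b\ell>\frac23$, and \eqref{excess}, \eqref{small} and induction give
\[
 D(G)\le\frac{2k^2}{3b}-ak^2=\frac{2k^2}{3\ell}+ak^2\Bigl(\frac{2}{3b\ell}-1\Bigr)
 \le\frac{2k^2}{3\ell}.
\]

(ii) For $k\le\ell\le2k$ this follows from (i), because $(\ell-k)(\ell-2k)\le0$. Now let
$\ell>2k$. Then $b>k$, so $D(B)\le k-\frac b3$ by induction. By \eqref{excess}, it remains to show
that $D(A)-q(S)\le-\frac a3$. For $a<\frac13$ this follows from \eqref{small}. In the other cases
we use $q(S)\ge k$. For $\frac13\le a\le k$, \eqref{large} gives
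$D(A)-q(S)\le-\frac13q(S)\le-\frac a3$. For $a>k$, induction gives
$D(A)\le k-\frac a3\le q(S)-\frac a3$.
\end{proof}

\section{Concluding remarks}

The same proof finds larger subgraphs. Let $\sigma\ge1$ and
$\delta=2+\sigma+\frac1{3\sigma}$. In Theorem~\ref{weighted}, forbid only the $(k+1)$-connected
subgraphs on more than $(1+\sigma)k$ vertices, and replace $\frac{10}{3}$ by $\delta$. For
$n=(\ell+1)k$ with $\frac13\le\ell\le\sigma$, the base case becomes
$(\sigma-\ell)(\ell-\frac1{3\sigma})\ge0$. Case~1 needs only $\delta\ge\frac{10}{3}$, and Case~2
does not depend on $\delta$. Hence average degree $\delta k-1$ forces a $(k+1)$-connected subgraph
on more than $(1+\sigma)k$ vertices. This extension was indicated in \cite{Carmesin} and proved in
\cite{Krone}.

Krone's method also gives results for $\sigma<1$, including the bound $3.109k$ towards Mader's
conjecture. Our argument does not recover these, since Case~1 requires a constant of at least
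$\frac{10}{3}$.

\begin{que}
Is there a weighting of the anti-edges that gives a comparably short proof of a bound below
$\frac{10}{3}k$ for Mader's conjecture?
\end{que}

\end{document}
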